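\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\mathbf e}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Res}{Res}

\title{Product Formulas for Tiling Determinants\\ Reduce to a Finite Check}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that decides conjectured product formulas for a large class
of determinants, which we call semiclassical. The determinant may depend on any
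number of integer parameters. The algorithm computes a finite set of parameter
values such that the formula holds everywhere as soon as it holds on this set.
The class contains the binomial determinants of Andrews, of Mills, Robbins and
Rumsey, and of Di Francesco, as well as the families with signed Kronecker deltas
studied by Du, Koutschan, Thanatipanonda and Wong. It also accounts for the
lozenge tilings of every polygon with holes whose sides move linearly with the
parameters. Unlike the holonomic ansatz, the algorithm involves no guessing and
always terminates. Some restriction on the matrix is unavoidable: when Kronecker
deltas may lie on lines of several slopes, the problem is undecidable.
\end{abstract}

\section{Introduction and History}

Our starting point is the pair of determinants
\[
 D^\mu_{s,t}(n),\ E^\mu_{s,t}(n)\ :=\
 \det_{\substack{s\le i<s+n\\ t\le j<t+n}}
 \left(\binom{\mu+i+j-2}{j}\pm\delta_{i,j}\right),
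\]
with the upper sign for $D$ and the lower sign for $E$. They count, with or
without signs, cyclically symmetric lozenge tilings of hexagons with triangular
holes. Andrews~\cite{An} evaluated $D^\mu_{0,0}(n)$ in 1979.
Krattenthaler~\cite{Kr05} listed further conjectured evaluations in 2005, and it
took three papers \cite{KT13,KT19,DKTW} to prove them. Similarly, formulas for a
hexagon with an off-center hole were conjectured in 2001~\cite{CEKZ} and proved in
2016~\cite{Ro}. In such cases the formula is found from data long before a proof
is available.

For binomial \emph{sums} this gap was closed around 1990, when Zeilberger's
holonomic systems approach~\cite{Z90} reduced identities to the comparison of
finitely many initial values. For determinants whose size is a parameter there
has been no comparable guarantee. Each of the general methods in
Table~\ref{tab:old} needs an auxiliary object, and the truth of the formula does
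not ensure that this object exists. The most automatic of them is the holonomic
ansatz, which was the main tool in \cite{KT13,KT19,DKTW,KKS}. Even so, Du,
Koutschan, Thanatipanonda and Wong~\cite{DKTW} had to transform and perturb their
matrices by hand before it applied. They end by asking whether computer algebra
could also handle the neighboring tiling problems.

\begin{table}[ht]
\centering
\begin{tabular}{l|l}
Method & What must be found first\\ \hline
Condensation \cite{AZ,Kuo} & a larger family, with a formula for every member\\
Identification of factors \cite{Kr99} & a free parameter and explicit kernel vectors\\
Holonomic ansatz \cite{Z07} & linear recurrences for the normalized cofactors
\end{tabular}
\caption{General methods for proving a determinant evaluation.}
\label{tab:old}
\end{table}

We address the question behind these efforts: \emph{is there an algorithm that is
guaranteed to prove or refute a conjectured product formula?} Our answers are
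collected in Table~\ref{tab:new}. The positive ones concern matrices whose
generating function satisfies two simple equations up to terms of finite rank
(Definition~\ref{def:sc}). For these matrices we compute a finite \emph{test set}:
a formula that is correct on the test set is correct for all values of the
parameters. To our knowledge, this is the first decision procedure that covers
determinants like Andrews', or lozenge tilings of general polygons.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
Product formulas for & Status & Proved in\\ \hline
semiclassical determinants & decidable & Theorem~\ref{thm:main}\\
$D^\mu_{s,t}(n)$ and $E^\mu_{s,t}(n)$, with $\mu,s,t,n$ symbolic & decidable & Corollary~\ref{cor:DE}\\
lozenge tilings of polygons with holes & decidable & Theorem~\ref{thm:tilings}\\
matrices with a rational generating function & undecidable & Theorem~\ref{thm:undec}
\end{tabular}
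\caption{The results of this paper.}
\label{tab:new}
\end{table}

The proof has to get past three obstacles.
\begin{itemize}
\item We cannot assume that the cofactors are holonomic. We show instead that all
entries of the Schur complement are polynomials in finitely many unknown numbers.
We never need to find these numbers.
\item An induction step can be extracted from Hilbert's basis theorem, but only if
we never divide by an unknown quantity that might vanish. We arrange that every
denominator is an explicit polynomial in the parameters.
\item With several parameters, the integer zeros of such a polynomial could be
intractable. We show that they lie on hyperplanes, which allows an induction on
the number of parameters.
\end{itemize}

Several ingredients are known. Schur complements inherit low displacement
rank~\cite{KS}. Determinants attached to a linear differential equation obey
nonlinear recurrences; this is the theory of Schlesinger
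transformations~\cite{JM} and of semiclassical orthogonal
polynomials~\cite{Ma,Be}, from which we take the name. Okounkov and
Rains~\cite{Ok,OR} found such birational dynamics behind lozenge tilings of
polygons. The use of an ascending chain of ideals to produce an induction step is
as in Kauers' zero test for recurrent sequences~\cite{Ka}. The undecidability proof
follows Conway~\cite{Co}, and Zeilberger~\cite{Z14} had already written the cycle
problem for the $3x+1$ map as a determinant. The new step is
Proposition~\ref{prop:key}, with its control of the denominators.

Section~\ref{sec:prelim} defines the class and gives a criterion for membership.
Section~\ref{sec:comb} shows that tilings of polygons belong to it.
Section~\ref{sec:schur} contains the key proposition, and Section~\ref{sec:test}
derives the test sets. Section~\ref{sec:undec} proves undecidability.

\section{Preliminaries}\label{sec:prelim}

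Throughout, $\N=\{0,1,2,\dots\}$, and $\F$ is an explicitly given finitely
generated extension of $\Q$, such as $\Q(\mu)$. In particular, we can factor
polynomials and compute Gr\"obner bases over $\F$. A Laurent series is
\emph{D-finite} if it satisfies a nonzero linear differential equation with
rational coefficients. It is specified by such an equation and initial terms.

\subsection{Parameters and Product Formulas}

The integer parameters form a vector $k\in\N^d$, and $\e_1,\dots,\e_d$ are the unit
vectors. Affine forms in $k$ always have integer coefficients. A \emph{piece} is a
set $k_0+\N v_1+\dots+\N v_{d'}$, where $k_0,v_i\in\N^d$ and the $v_i$ are linearly
independent. When we restrict to a piece, we parametrize it by $\N^{d'}$. We use
the following result of Ginsburg and Spanier~\cite{GS}: a subset of $\N^d$ defined
by a Boolean combination of affine inequalities and congruences is a finite union
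of pieces, and these pieces can be computed.

A nonzero polynomial in $\F[k]$ is \emph{split} if, over $\overline\F$, it is a
product of factors $\ell(k)+c$, where $\ell$ is a linear form with rational
coefficients (possibly zero) and $c\in\overline\F$. Its zeros in $\N^d$ lie on
finitely many rational hyperplanes, which can be found by factoring.

\begin{definition}\label{def:pf}
A \emph{product formula} is a function $F\colon\N^d\to\F\setminus\{0\}$ such that
\[
 \frac{F(k+\e_i+\e_j)\,F(k)}{F(k+\e_i)\,F(k+\e_j)}=\frac{p_{ij}(k)}{q_{ij}(k)}
 \qquad(1\le i,j\le d),
\]
where $p_{ij},q_{ij}$ are polynomials without zeros in $\N^d$. It is specified by
these polynomials and its values at $0,\e_1,\dots,\e_d$.
\end{definition}

Product formulas are closed under multiplication, division and restriction to
pieces. For nonnegative affine forms $\ell,\ell'$, examples are $\ell!$, the
hyperfactorial $\prod_{i<\ell}i!$, and the Pochhammer symbol
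$(\mu+\ell)_{\ell'}$. Another is $c^{Q(k)}$, where $c\neq0$ and $Q$ is an
integer-valued quadratic polynomial. Formulas with case distinctions or floor
functions are treated one piece at a time.

\subsection{Semiclassical Matrices}

A \emph{power product} is a formal expression $w=\prod_i(x-c_i)^{\gamma_i}$ with
$c_i,\gamma_i\in\overline\F$ and $w'/w\in\F(x)$. Only $w'/w$ will matter. The form
$dw/w$ has at most simple poles on the projective line. For a nonconstant
$J\in\F(x)$, we put
\[
 \partial_{J,w}:=\frac1{J'}\left(\frac{d}{dx}+\frac{w'}{w}\right),
\]
which is $d/dJ$ conjugated by $w$. A series in $x$ and $y$ is \emph{separated} if
it is a finite sum $\sum_l u_l(x)v_l(y)$ with D-finite Laurent series $u_l,v_l$.
Differential operators with coefficients in $\F(x)$ or $\F(y)$ preserve separated
series.

We consider matrices $A=(A_{ab})$ consisting of finitely many infinite blocks,
with generating functions $K_{ab}(x,y)=\sum_{i,j\ge0}A_{ab}(i,j)x^iy^j$.

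\begin{definition}\label{def:sc}
The matrix $A$ is \emph{semiclassical} if there are nonconstant rational functions
$J_a(x)$, $I_b(y)$ and power products $w_a(x)$, $\tilde w_b(y)$ such that, for all
$a,b$, the two series
\begin{equation}\label{eq:sc}
 \bigl(J_a(x)-I_b(y)\bigr)K_{ab}
 \qquad\text{and}\qquad
 \bigl(\partial_{J_a,w_a}+\partial_{I_b,\tilde w_b}\bigr)K_{ab}
\end{equation}
are separated. Let $m_a(k)$, $n_b(k)$ be affine forms that are nonnegative on
$\N^d$ and satisfy $\sum m_a=\sum n_b$. The corresponding \emph{semiclassical
family} $\tau(k)$ is the minor of $A$ that uses the first $m_a(k)$ rows of each row
block $a$ and the first $n_b(k)$ columns of each column block $b$.
\end{definition}

As input to an algorithm, $A$ is specified by $J_a,w_a,I_b,\tilde w_b$ and the
separated series in~\eqref{eq:sc}. The first of these series determines the
entries of $A$. Note that the transpose of $A$ is semiclassical too.

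\subsection{Recognizing Semiclassical Matrices}

Binomial coefficients are residues, so the following criterion is convenient.

\begin{lemma}\label{lem:res}
Attach a nonconstant rational function $\phi_a$ and a power product $\alpha_a$ to
each row block, and likewise $\psi_b$ and $\beta_b$ to each column block. Suppose
that each $A_{ab}$ is a linear combination of matrices
\[
 \Bigl(\Res_{z=0}\ f^i g^j\,h\,dg\Bigr)_{i,j\ge0},
\]
where $f,g\in\F(z)$ are nonconstant, $\phi_a(f)=\psi_b(g)$, and $h\in\F((z))$ has
the same logarithmic derivative as $\alpha_a(f)\beta_b(g)$. Then $A$ is
semiclassical.
\end{lemma}

\begin{proof}
We treat one term of one block and drop the indices $a,b$. If $H$ is a sum of
products of a rational function of $f$ and a rational function of $g$, let
$\mathcal L(H)=\Res_{z=0}H\,h\,dg$. Put
\[
 L_1=\frac1{\alpha\phi'}\circ\frac{\partial}{\partial f}\circ\alpha,
 \qquad
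 L_2=\frac1{\beta}\circ\frac{\partial}{\partial g}\circ\frac{\beta}{\psi'} .
\]
Since $\phi'(f)\,df=\psi'(g)\,dg$, we have
$(L_1H+L_2H)\,h\,dg=d\bigl(Hh/\psi'(g)\bigr)$. Hence
\begin{equation}\label{eq:L}
 \mathcal L\bigl((\phi(f)-\psi(g))H\bigr)=0,\qquad \mathcal L(L_1H+L_2H)=0 .
\end{equation}
We apply this coefficientwise to $H=1/((\xi-f)(\eta-g))$, expanded in $x=1/\xi$ and
$y=1/\eta$. For this choice $\mathcal L(H)=xyK$.

For rational $r$, the quotient $(r(f)-r(\xi))/(\xi-f)$ is a finite sum of products
$r_1(\xi)r_2(f)$ of rational functions. Also, $\partial/\partial f$ and
$-\partial/\partial\xi$ agree on $1/(\xi-f)$. So, up to such products, a
differential operator in $f$ acts on $1/(\xi-f)$ as its adjoint does in $\xi$. Each
such product contributes $r_1(1/x)\,\mathcal L\bigl(r_2(f)/(\eta-g)\bigr)$. This is
separated, because diagonals of D-finite series are D-finite, and effectively
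so~\cite{Li}. The same holds on the side of $g$.

The adjoints of $L_1$ and $L_2$ are $-\partial_{\phi,1/(\alpha\phi')}$ and
$-\partial_{\psi,1/\beta}$. Thus \eqref{eq:L} shows that the series~\eqref{eq:sc}
are separated for
\[
 J=\phi(1/x),\quad w=\frac{x}{(\alpha\phi')(1/x)},\qquad
 I=\psi(1/y),\quad \tilde w=\frac{y}{\beta(1/y)} .
\]
The first two depend only on the row block, and the last two only on the column
block.
\end{proof}

Here are three examples with a single block. Each is checked by substitution.

\paragraph{Andrews' matrix.} The entries $\binom{\mu+i+j-2}{j}+\omega\delta_{i,j}$,
for any $\omega\in\F$, come from the two triples
$(f,g,h)=\bigl(\frac1{1-z},\frac1z,-z(1-z)^{1-\mu}\bigr)$ and
$\bigl(\frac1z,z,\frac1z\bigr)$. With $p=(\mu-1)/3$, take
\[
 \phi=f+\frac1{1-f}+\frac{f-1}{f},\quad \psi(g)=\phi(1/g),\quad
 \alpha=f^p(1-f)^p,\quad \beta=g^{2p-1}(1-g)^{-p}.
\]

\paragraph{The Mills--Robbins--Rumsey matrix \cite{MRR}.} The entries
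$\binom{\mu+i+j}{2i-j}$ come from $f=(1+z)/z^2$, $g=z(1+z)$ and
$h=(1+z)^\mu/(z(1+2z))$. Take
\[
 \phi=\frac{(1+f)^3}{f^2},\quad \psi=\frac{(1+g)^3}{g^2},\quad
 \alpha=f^{(\mu+1)/3},\quad \beta=g^{(2\mu-1)/3}(1+4g)^{-1/2}.
\]

\paragraph{Di Francesco's matrix \cite{DF,KKS}.} The entries
$2^i\binom{i+2j+1}{2j+1}-\binom{i-1}{2j+1}$ come from $g=z^{-2}$ and the two pairs
$(f,h)=\bigl(\frac2{1-z},\frac{z}{2(z-1)}\bigr)$ and
$\bigl(1+z,\frac{-z}{2(1+z)}\bigr)$. Take
\[
 \psi=\frac{(1+g)^4}{g(1-g)^2},\quad \phi=\psi\bigl((f-1)^2\bigr),\quad
 \alpha=\Bigl(\frac{(1-f)(2-f)}{f}\Bigr)^{1/2},\quad \beta=g^{1/4}(1-g)^{-1/2}.
\]

Blocks allow the position of a minor to be a parameter as well.

\begin{lemma}\label{lem:DE}
Let $s,t,n$ be affine forms with nonnegative linear coefficients, and let
$n(0)\ge0$. Then each of $D^\mu_{s,t}(n)$ and $E^\mu_{s,t}(n)$ is a semiclassical
family over $\Q(\mu)$ times a sign that is a product formula.
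\end{lemma}

\begin{proof}
Let $A$ be Andrews' matrix with $\omega=\pm1$ and with its indices starting at
$s(0)$ and $t(0)$. This only multiplies $\alpha$ by $f^{s(0)}$ and $\beta$ by
$g^{t(0)}$. Put $s'=s-s(0)$ and $t'=t-t(0)$. In
$\left(\begin{smallmatrix}A&\mathrm{Id}\\ \mathrm{Id}&0\end{smallmatrix}\right)$,
the minor with row sizes $(s'+n,t')$ and column sizes $(t'+n,s')$ is
$(-1)^{s't'+s'n+t'n}$ times our determinant. The identity blocks come from
$(f,g,h)=(1/z,z,1/z)$. Lemma~\ref{lem:res} applies if the second column block
carries $\phi(1/g)$ and $1/(g\,\alpha(1/g))$, and the second row block carries
$\psi(1/f)$ and $f/\beta(1/f)$.
\end{proof}

\section{Combinatorial Interpretation}\label{sec:comb}

We describe the triangular lattice by coordinates with $\xi_1+\xi_2+\xi_3=0$, the
lattice lines being $\xi_i\in\Z$. A \emph{polygonal family} is a family of bounded
regions $R(k)$, defined by one fixed Boolean combination of conditions
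$\xi_i<\ell(k)$ with affine forms $\ell$. We regard $R(k)$ as a set of unit
triangles. It need not be convex or connected, and it may have holes of any
parity. The number of its lozenge tilings is denoted by $M(R(k))$.

\begin{proposition}\label{prop:tilings}
For every polygonal family one can compute a covering of $\N^d$ by finitely many
pieces with the following property. On each piece, either $M(R(k))=0$ throughout,
or $M(R(k))=2^{c(k)}\,|\tau(k)|$ for an affine form $c$ and a semiclassical family
$\tau$ over $\Q$.
\end{proposition}

\begin{proof}
For $u\in\Z^2$, the \emph{cell} $u$ is the lozenge $u_1<\xi_1<u_1+1$,
$u_2<\xi_2<u_2+1$. It consists of a black triangle, on which
$\xi_1+\xi_2>u_1+u_2+1$, and a white triangle. The black triangle $u$ is adjacent
to the white triangles $u$, $u+(1,0)$ and $u+(0,1)$. Let $\cK(u,v)$ be $1$, $-1$,
$-1$ in these three cases, and $0$ otherwise. Up to signs of rows and columns,
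$\cK$ is the adjacency matrix. The short diagonals of the cells with a given value
of $u_1+u_2$ fill a lattice line.

\emph{Step 1: signs.} This is Kasteleyn's argument. Call a cell \emph{cut} if
exactly one of its triangles lies in $R$. Let $C$ be the set of cells contained in
$R$ that are preceded on their line by an odd number of cut cells. Obtain $\cK'$
from $\cK$ by changing the entries $(u,u)$, $u\in C$, to $-1$.

Two tilings of $R$ differ by cycles in the dual honeycomb graph. By Euler's
formula, a cycle that encloses $V$ vertices has length $2-2V$ modulo $4$. It
therefore changes the sign of a term of $\det\cK_R$ by $(-1)^V$. The enclosed
triangles of $R$ are matched with each other, so $V$ has the parity of the number
of enclosed triangles outside $R$. This is the parity of the number of enclosed
cut cells. On each line, pair up consecutive crossings of the cycle. This shows
that the number of enclosed cut cells has the same parity as the number of edges
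$(u,u)$, $u\in C$, on the cycle. Hence all terms of $\det\cK'_R$ have the same
sign, and $M(R)=|\det\cK'_R|$ if $R$ has equally many black and white triangles.

\emph{Step 2: passing to the boundary.} On a large box of cells, $\cK$ is
unitriangular. Its inverse counts lattice paths. Writing $(r_1,r_2)=u-v$, it is
\[
 G(v,u)=\binom{r_1+r_2}{r_1}\quad\text{if } r_1,r_2\ge0,
 \qquad G(v,u)=0\quad\text{otherwise}.
\]
Let $\Sigma$ be the set of triangles outside $R$ whose cell contains a triangle of
$R$ or shares a side with one. Deleting $\Sigma$ from the box leaves $R$ together
with whole cells not adjacent to $R$. These cells contribute a unitriangular
block.

Now border $\cK$ by a unit column for each black triangle of $\Sigma$ and of $C$,
and by a unit row for each white one. In the new corner, put $\frac12$ where the
row and the column belong to the same cell of $C$, and $0$ elsewhere. Eliminating
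the border first gives $\pm2^{-|C|}\det\cK'_R$. Eliminating $\cK$ first gives the
determinant in
\begin{equation}\label{eq:bdry}
 M(R)=2^{|C|}\,\Bigl|\det\Bigl(G(v,u)-\tfrac12\,[u=v\in C]\Bigr)\Bigr| .
\end{equation}
Here $v$ runs over the white triangles of $\Sigma$ and $C$, and $u$ over the black
ones.

\emph{Step 3: segments.} The sets $\Sigma$ and $C$ lie on finitely many lines, on
each of which $u_1$, $u_2$ or $u_1+u_2$ equals an affine form in $k$. Along such a
line, membership changes only at finitely many points that are affine in $k$. We
subdivide $\N^d$ according to the coincidences among these lines, the order of
these points, and the parities of the $k_i$. On each resulting piece, the rows and
the columns in~\eqref{eq:bdry} are disjoint unions of a fixed list of segments.
Each segment has direction $(1,0)$, $(0,1)$ or $(1,-1)$ and affine endpoints, and
lies either in $\Sigma$ or in $C$. We subdivide further according to whether the
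numbers of rows and columns agree. If they do not, then $M(R)=0$.

Put $r_3=-1-r_1-r_2$ and $\rho_p=\Res_{z=p}z^{-r_1-1}(1-z)^{-r_2-1}dz$. Then
\[
 G=\begin{cases}
  0 & \text{if } r_1<0,\ \text{or } r_2<0,\ \text{or } r_3\ge0,\\
  \rho_0 & \text{if } r_2\ge0\ \text{or } r_3<0,\\
  -\rho_1 & \text{if } r_1\ge0 .
 \end{cases}
\]
So $G$ is given by a single one of these expressions wherever one of the $r_i$ has
constant sign. When $v$ stays on a white segment, one of the $r_i$ depends only on
$u$. We cut the black segments at its change of sign, subdividing the pieces
again. For two segments of $C$ on the same line, $\rho_0=\delta_{u,v}$, and the
entries in~\eqref{eq:bdry} are $\frac12\rho_0$. Thus every block
of~\eqref{eq:bdry} has the form
\[
 \sum_{p\in\{0,1\}}c_p\,\Res_{z=p}\
 z^{v_1}(1-z)^{v_2}\cdot z^{-u_1-1}(1-z)^{-u_2-1}\,dz,
\]
where the constants $c_p$ depend only on the two segments.

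\emph{Step 4: a matrix independent of $k$.} The functions attached to the points of
one segment form a $\Z$-basis of a module
\[
 V=z^{-m_0}(1-z)^{-m_1}\,\{P\in\Z[z]:\deg P<m_0+m_1+m_\infty\}.
\]
The $m_p$ are affine in $k$, and we may assume that each has constant sign. Put
\[
 \varphi_{0,i}=z^{-i-1},\qquad \varphi_{1,i}=(1-z)^{-i-1},\qquad
 \varphi_{\infty,i}=z^i .
\]
Let $V^+$ be the module obtained by replacing each negative $m_p$ by $0$. By
partial fractions, it has the $\Z$-basis $\varphi_{p,i}$, $0\le i<m_p$. Inside
$V^+$, the module $V$ is the common kernel of the functionals
\[
 P\longmapsto\Res_{z=p}P\,\varphi_{p,j}\,dz,\qquad 0\le j<-m_p .
\]
Counting dimensions shows that these functionals remain independent modulo every
prime. So they map $V^+$ onto a free module of full rank.

Consequently, the determinant in~\eqref{eq:bdry} changes at most by a sign if we
replace every $V$ by $V^+$ and border the matrix with these functionals. The new
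matrix consists of the first $|m_p|$ rows and columns of blocks that do not depend
on $k$. The entries of each block are a fixed linear combination of the residues
of $\varphi_{p,i}\varphi_{p',j}\,dz$ at $0$, $1$ and $\infty$.

Finally, $\varphi_{p,i}=\varphi_{p,0}f_p^{\,i}$, where $f_p$ is $1/z$, $1/(1-z)$ or
$z$. Let $\phi$ and $\psi$ be the inverse functions of $f_p$ and $f_{p'}$, and take
$\alpha=\varphi_{p,0}\circ\phi$ and $\beta=(\varphi_{p',0}\circ\psi)\,\psi'$. A
M\"obius substitution moves each residue to $z=0$, and Lemma~\ref{lem:res} applies.
\end{proof}

\section{The Schur Complement in Finitely Many Unknowns}\label{sec:schur}

Fix a semiclassical family $\tau$ with matrix $A$. When $\tau(k)\ne0$, let $S$ be
the Schur complement of the corresponding finite submatrix in $A$. We write
$S_{ab}(i,j)$ for its entry in row $m_a+i$ and column $n_b+j$ of the block $(a,b)$.
The goal of this section is to express all these entries through finitely many
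unknowns. The plan is as follows.
\begin{itemize}
\item Lemma~\ref{lem:norm} normalizes $A$ so that the relevant operators strictly
lower the order of a Laurent series.
\item Lemma~\ref{lem:ann} provides differential equations for certain vectors, with
leading coefficients that split.
\item Lemma~\ref{lem:star} shows that Gaussian elimination changes these equations
only in terms of lower order.
\item Proposition~\ref{prop:key} solves the modified equations recursively.
\end{itemize}

\begin{lemma}\label{lem:norm}
In Definition~\ref{def:sc} we may assume that all $J_a$ and $I_b$ have a pole
at~$0$.
\end{lemma}

\begin{proof}
Choose a rational function $\chi$ with poles at all the points $J_a(0)$ and
$I_b(0)$ of the projective line. Replace $J_a,I_b,\tilde w_b$ by $\chi(J_a)$,
$\chi(I_b)$, $\tilde w_b/\chi'(I_b)$. For rational $r$, the quotient
$(r(J)-r(I))/(J-I)$ is a finite sum of products of rational functions of $x$ and of
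$y$. So $(r(J)-r(I))K$ is separated. Taking $r=\chi$ handles the first series
in~\eqref{eq:sc}. The second becomes
\[
 \frac1{\chi'(J)}\bigl(\partial_{J,w}+\partial_{I,\tilde w}\bigr)K
 +\partial_{I,\tilde w}\Bigl(\Bigl(\frac1{\chi'(I)}-\frac1{\chi'(J)}\Bigr)K\Bigr),
\]
which is separated as well.
\end{proof}

From now on $J_a=c_ax^{-e_a}+\cdots$ and $I_b=c'_by^{-e'_b}+\cdots$, with
$e_a,e'_b\ge1$ and $c_a,c'_b\ne0$. Let
\[
 \cX=\bigoplus_a\F((x)),\qquad \cY=\bigoplus_b\F((y)),\qquad
 (\kappa\eta)_a=\sum_b\Res_{y=0}K_{ab}(x,y)\,\eta_b(y)\,dy .
\]
The map $\kappa\colon\cY\to\cX$ kills power series, and it sends $y^{-j-1}$ in
block $b$ to the column $(b,j)$ of $A$.

We define operators $T$ and $\partial$ on both spaces. On block $a$ of $\cX$ they
are $J_a$ and $\partial_{J_a,w_a}$. On block $b$ of $\cY$ they are $I_b$ and
$\partial_{I_b,1/(I_b'\tilde w_b)}$; the latter is minus the adjoint of
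$\partial_{I_b,\tilde w_b}$. Put $\Theta=T\partial$ and $U=T\Theta$, and note that
$\Theta T=T(\Theta+1)$. By~\eqref{eq:sc}, the maps $T\kappa-\kappa T$ and
$\partial\kappa-\kappa\partial$ have finite-dimensional images consisting of
D-finite vectors. Since $U=T^2\partial$, so does $U\kappa-\kappa U$.

A \emph{word} of length $s$ is a product of $s$ factors $T$ or $U$. An
\emph{operator of length $N$ with symbol $p$} is an expression
\[
 P=\sum_{s=0}^N T^s\,p_s(\Theta),\qquad \deg p_s\le s,\qquad p_N=p\ne0 .
\]
Since $T^{s-j}U^j=T^s\,\Theta(\Theta+1)\cdots(\Theta+j-1)$, such a $P$ is a linear
combination of words of length at most $N$. Any nonzero polynomial in $T$ and
$\Theta$ takes this form after multiplication on the left by a power of $T$. If
$\gamma_a$ is the residue of $dw_a/w_a$ at $0$, then on block $a$
\begin{equation}\label{eq:lead}
 P\,x^n=c_a^N\;p\Bigl(-\frac{n+\gamma_a}{e_a}\Bigr)\,x^{n-Ne_a}
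 +\text{higher powers of }x,
\end{equation}
and all coefficients are polynomials in $n$.

\begin{lemma}\label{lem:ann}
Let $z$ be a D-finite vector in $\cX$ or $\cY$ that does not depend on $k$, or a
monomial $x^{\nu(k)}$ or $y^{\nu(k)}$ in a single block, where $\nu$ is an affine
form. Then one can compute an operator $P$, with coefficients in $\F[k]$, such that
$Pz=0$ for all $k$ and the symbol of $P$ is
\[
 c(k)\prod_i\bigl(\Theta-\lambda_i(k)\bigr).
\]
Here $c$ is split, and each $\lambda_i$ is a rational linear form plus a constant
in $\overline\F$.
\end{lemma}

\begin{proof}
Suppose that $z$ does not depend on $k$. Since $\F(x)$ is a finite extension of
$\F(J_a)$, and likewise for $y$, the vectors $\Theta^iz$ span a finite-dimensional
space over $\F(T)$. A linear relation among them gives $P$, with constant $c$ and
$\lambda_i$.

There remains the case $z=x^\nu$ with $\nu$ nonconstant; the case of $y^\nu$ is
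identical. We treat $\nu$ as an indeterminate and follow the usual construction of
a $b$-function. Let $\mathcal O\subset\F(\nu,T)$ be the local ring at $T=\infty$.
Let $L$ consist of all $x^\nu r$ such that $r\in\F(\nu,x)$ is regular at every pole
of $J$. This is a finitely generated $\mathcal O$-module, and
\[
 \Theta(x^\nu r)=x^\nu\,\frac{dr+r\,(dw/w+\nu\,dx/x)}{dJ/J}.
\]
At a pole of $J$ of order $e$, the form $dJ/J$ has a simple pole with residue $-e$,
while $dw/w$ and $dx/x$ have at most simple poles. So $\Theta$ preserves $L$. Over
$\overline\F$, it acts triangularly on $L/T^{-1}L$ with respect to the order of
vanishing at these poles. The eigenvalues are
\[
 -\frac{i+\Res(dw/w)+\nu\Res(dx/x)}{e},\qquad 0\le i<e .
\]
Let $b\in\F[\nu,\Theta]$ be the characteristic polynomial, and put
$B_h=b(\Theta)\,b(\Theta+1)\cdots b(\Theta+h-1)$. From
$\Theta T^{-1}=T^{-1}(\Theta-1)$ we obtain $B_hL\subset T^{-h}L$.

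Let $L'\subset L$ be the $\mathcal O$-span of the vectors $\Theta^ix^\nu$. By the
Artin--Rees lemma, $T^{-h}L\cap L'\subset T^{-1}L'$ for large $h$. Hence
$(B_h-T^{-1}Q)\,x^\nu=0$ for some $Q\in\mathcal O[\Theta]$, and we can find $h$ and
$Q$ by search. Clearing denominators on the left gives an operator over $\F[\nu]$
with symbol $c(\nu)B_h$, where $c$ is a nonzero polynomial in one variable. The
relation $Px^\nu=0$ is polynomial in $\nu$, so it holds for every integer $\nu$.
\end{proof}

Now let $k$ be such that $\tau(k)\ne0$. Then $\cX=\cX_{\ge}\oplus\mathcal N$, where
\[
 \cX_\ge=\bigoplus_a x^{m_a}\F[[x]],\qquad
 \mathcal N=\bigoplus_a x^{-1}\F[x^{-1}]
 +\kappa\Bigl(\bigoplus_b y^{-n_b}\F[[y]]\Bigr).
\]
Let $z^*$ be the component of $z$ in $\cX_\ge$, and let $z^*_{a,i}$ be its
coefficient of $x^{m_a+i}$ in block $a$. The map $*$ is Gaussian elimination: it
sends the columns of $A$ to the columns of $S$.

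For $X\in\{T,U\}$, let $\bar X$ be $X$ followed by the deletion of all terms with
exponent less than $m_a$ in each block $a$. For a word $W$, let $\bar W$ be the
product of the barred letters. We also need a finite list $Z$ of vectors, of three
types.
\begin{enumerate}
\item[(i)] D-finite vectors, independent of $k$. Their span is chosen to contain the
images of $T\kappa-\kappa T$ and $U\kappa-\kappa U$, and the power series parts of
$Tz$ and $Uz$ for all $z\in\bigoplus_a x^{-1}\F[x^{-1}]$.
\item[(ii)] The monomials $x^{m_a-i}$ in block $a$, for $1\le i\le e_a$.
\item[(iii)] The columns $\kappa(y^{-n_b-j})$ of block $b$, for $1\le j\le e'_b$.
\end{enumerate}
The power series parts in (i) are rational functions with a fixed denominator and
bounded degree, so finitely many vectors suffice. The length of $Z$ does not depend
on $k$.

\begin{lemma}\label{lem:star}
For $z\in\cX$ and a word $W$ of length $s$, the difference $(Wz)^*-\bar Wz^*$ is a
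linear combination of vectors $\bar W'z'^*$, where $z'\in Z$ and $W'$ has length
less than $s$.
\end{lemma}

\begin{proof}
By induction on $s$, it suffices to treat a single letter $X$. Write
$z=z^*+z_-+\kappa\eta$ according to the definition of $\mathcal N$. The operator
$X$ lowers orders by at most $e_a$ on $\cX$ and by at most $e'_b$ on $\cY$. So
$Xz^*-\bar Xz^*$ is a combination of vectors of type (ii). Modulo $\mathcal N$, the
vector $Xz_-$ is a combination of vectors of type (i). Finally, $X\kappa\eta$
differs from $\kappa X\eta$ by vectors of type (i), and $\kappa X\eta$ is a
combination of vectors of type (iii) modulo $\mathcal N$. Now apply $*$.
\end{proof}

We can now prove the key result.

\begin{proposition}\label{prop:key}
One can compute a finite list of variables $\sigma$ and, for all $a,b,i,j$, a split
polynomial $q\in\F[k]$ and a polynomial $\Psi\in\F[k,\sigma]$ with the following
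property. For every $k\in\N^d$ with $\tau(k)\ne0$, there are values $\sigma(k)$ in
$\F$, not depending on $a,b,i,j$, such that
\[
 q(k)\,S_{ab}(i,j)=\Psi\bigl(k,\sigma(k)\bigr).
\]
\end{proposition}

\begin{proof}
We call a quantity \emph{expressible} if it has such a representation. The list
$\sigma$ will be assembled during the proof. Polynomials over $\F[k]$ in
expressible quantities are expressible.

\emph{Step 1: equations for the vectors $z^*$, $z\in Z$.} If $z$ has type (i) or
(ii), Lemma~\ref{lem:ann} gives an operator $P_z$ with $P_zz=0$. If $z=\kappa\eta$
has type (iii), we take $P_z$ with $P_z\eta=0$. Moving $\kappa$ through $P_z$ one
letter at a time shows that $P_zz$ is then a combination of vectors $Wz'$, where
$z'$ has type (i) and $W$ is shorter than $P_z$.

In each case let $N_z$ be the length of $P_z$. Fix an expression of $P_z$ as a
combination of words, and obtain $\bar P_z$ by barring these words.
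Lemma~\ref{lem:star} gives
\begin{equation}\label{eq:ode}
 \bar P_z\,z^*=\sum_{z'\in Z}\ \sum_{|W|<N_z} c_{z,W,z'}\ \bar W\,z'^* .
\end{equation}
The scalars $c_{z,W,z'}$ depend on $k$ in an unknown way, but their number is
independent of $k$. We put them into $\sigma$.

\emph{Step 2: solving the equations.} Let $i\ge N_ze_a$, and compare the
coefficients of $x^{m_a+i-N_ze_a}$ in block $a$ of~\eqref{eq:ode}. A barred word of
length $s$ reaches at most $se_a$ coefficients ahead, with multipliers that are
polynomials in $m_a(k)$. The truncations do not affect the farthest of these
coefficients. By~\eqref{eq:lead}, we obtain
\[
 c_a^{N_z}\;p_z\Bigl(-\frac{m_a(k)+i+\gamma_a}{e_a}\Bigr)\,z^*_{a,i}
 =\text{a polynomial in $k$, the $c_{z,W,z'}$, and the $z'^*_{a,i'}$ with $i'<i$,}
\]
where $p_z$ is the symbol of $P_z$. Note that no unknown scalar occurs on the left.
By Lemma~\ref{lem:ann}, the multiplier on the left is a split polynomial in $k$,
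except for finitely many computable $i$ for which it is the zero polynomial.

Choose $i_0$ larger than all these exceptions and all $N_ze_a$. Put the
coefficients $z^*_{a,i}$ with $i<i_0$ into $\sigma$. By induction on $i$, every
$z^*_{a,i}$ is expressible. In particular, so are the first $e'_b$ columns of $S$
in each block $b$.

\emph{Step 3: the remaining entries.} Apply Steps 1 and 2 to the transpose of $A$
as well. This gives a projection $\star$ in the variable $y$ and a list $Z'$, and
it enlarges $\sigma$. Write the first series in~\eqref{eq:sc} as
\[
 (J-I)K=\sum_l u_l(x)\,v_l(y),
\]
with vectors $u_l,v_l$ that we include among those of type (i) in $Z$ and $Z'$.
Apply the commuting projections $*$ and $\star$ to this equation. Both $K^*$ and
$K^\star$ equal the generating function of $S$, so
\[
 (JS)^*-(IS)^\star=\sum_l u_l^*\,v_l^\star .
\]
The series $(JS)^*$ differs from the truncation of $JS$ by the terms
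$(x^{m_a-i})^*\rho_{a,i}(y)$, $1\le i\le e_a$. Here $\rho_{a,i}$ is a fixed linear
combination of the first $e_a$ rows of $S$ in block $a$. These rows come from the
vectors of type (iii) in $Z'$. So the difference has expressible coefficients, and
the same holds for $(IS)^\star$.

Now compare the coefficients of $x^{m_a+i}y^{n_b+j}$ in block $(a,b)$. This writes
$c'_b\,S_{ab}(i,j+e'_b)$ as an expressible quantity plus a fixed finite linear
combination of entries $S_{ab}(i',j')$ with $j'<j+e'_b$. Induction on the column
index completes the proof.
\end{proof}

\section{Finite Test Sets}\label{sec:test}

We state the main theorem for polynomial identities, so that it also covers
relations between determinants that have no closed form themselves.

\begin{theorem}\label{thm:main}
Let $\tau_1,\dots,\tau_r$ be semiclassical families on $\N^d$, let $F_1,\dots,F_s$
be product formulas, and let $\Phi(k)$ be a polynomial over $\F$ in $k$, the
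$\tau_i(k)$ and the $F_j(k)$. Assume that all $\tau_i(k)$ are nonzero whenever
$\Phi(k)=0$. Then one can compute a finite set $\mathcal T\subset\N^d$ such that
\[
 \Phi(k)=0\ \text{ for all }k\in\mathcal T
 \qquad\Longrightarrow\qquad
 \Phi(k)=0\ \text{ for all }k\in\N^d .
\]
In particular, it is decidable whether a semiclassical family equals a given
product formula.
\end{theorem}

\begin{proof}
The last sentence follows by taking $\Phi=\tau-F$. The assumption then holds
automatically, because $F$ has no zeros.

We use induction on $d$, the case $d=0$ being trivial. Write $\e=\e_1$. For each of
the families $\tau$, the sizes $m_a,n_b$ grow by constants
$\dot m_a,\dot n_b\ge0$ when $k$ increases by $\e$. If $\tau(k)\ne0$, then
\[
 \tau(k+l\e)=\varepsilon^l\,\tau(k)\,
 \det\bigl(S_{ab}(i,j)\bigr)_{i<l\dot m_a,\ j<l\dot n_b}
 \qquad(l\in\N).
\]
The sign $\varepsilon=\varepsilon(k)$ comes from moving the new rows and columns
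past the old ones. For each of the product formulas $F$, we have
\[
 F(k+l\e)=F(k)\left(\frac{F(k+\e)}{F(k)}\right)^{l}\
 \prod_{i=0}^{l-2}\left(\frac{p_{11}(k+i\e)}{q_{11}(k+i\e)}\right)^{l-1-i}.
\]
Let $\sigma$ consist of the variables of Proposition~\ref{prop:key} for all the
families, together with variables for the values $\tau(k)$, $\varepsilon(k)$,
$F(k)$ and $F(k+\e)/F(k)$. For every $l$ we can then compute polynomials
$q_l\in\F[k]$ and $\Psi_l\in\F[k,\sigma]$ such that
\begin{equation}\label{eq:Psi}
 q_l(k)\,\Phi(k+l\e)=\Psi_l\bigl(k,\sigma(k)\bigr)
 \qquad\text{whenever }\tau_1(k)\cdots\tau_r(k)\ne0 .
\end{equation}
Each $q_l$ is a split polynomial times a polynomial without zeros in $\N^d$.

The ring $\F[k,\sigma]$ has finitely many variables. By Hilbert's basis theorem,
there is an $L$ with
\begin{equation}\label{eq:ideal}
 \Psi_{L+1}\in(\Psi_0,\dots,\Psi_L).
\end{equation}
We find it by testing $L=0,1,2,\dots$ with Gr\"obner bases.

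Suppose that $\Phi$ vanishes at $k,k+\e,\dots,k+L\e$. By assumption the $\tau_i(k)$
are nonzero, so \eqref{eq:Psi} applies. It shows that $\Psi_0,\dots,\Psi_L$ vanish
at $(k,\sigma(k))$. By~\eqref{eq:ideal}, so does $\Psi_{L+1}$. Hence
\begin{equation}\label{eq:step}
 q_{L+1}(k)\,\Phi\bigl(k+(L+1)\e\bigr)=0 .
\end{equation}

Take the hyperplanes $k_1=0,\dots,k_1=L$, and the translates by $(L+1)\e$ of
finitely many rational hyperplanes that contain the zeros of $q_{L+1}$ in $\N^d$.
Let $H$ be the set of points of $\N^d$ on these hyperplanes. If $\Phi$ vanishes on
$H$, then it vanishes everywhere, by \eqref{eq:step} and induction on $k_1$.

The set $H$ is a finite union of pieces of dimension less than $d$. On each piece,
the $\tau_i$ are again semiclassical families and the $F_j$ are again product
formulas. The induction hypothesis supplies a test set for each piece, and we let
$\mathcal T$ be their union.
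\end{proof}

With Lemma~\ref{lem:DE}, we return to the determinants that we started from.

\begin{corollary}\label{cor:DE}
Let $\mu$ be an indeterminate, let $s,t,n$ be as in Lemma~\ref{lem:DE}, and let $F$
be a product formula over $\Q(\mu)$. It is decidable whether
$D^\mu_{s(k),t(k)}(n(k))=F(k)$ for all $k\in\N^d$. The same holds for $E$.
\end{corollary}

For example, the closed forms for $E^\mu_{2r-1,1}(2m-1)$ and $D^\mu_{-1,2r}(2m)$
in~\cite{DKTW} are statements of this kind, with $r$ and $m-r$ both symbolic. No
row operations or perturbations have to be invented for them.
Theorem~\ref{thm:main} also applies to the triangle relations of that paper, given
the nonvanishing results proved there.

\begin{theorem}\label{thm:tilings}
Let $R$ be a polygonal family, and let $F$ be a product formula with positive
rational values. One can compute a finite set $\mathcal T\subset\N^d$ such that
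$M(R(k))=F(k)$ holds for all $k\in\N^d$ if it holds for all $k\in\mathcal T$. The
same is true for the identity
\[
 M(R(k))=F(k)\,M(R'(k)),
\]
where $R'$ is a second polygonal family all of whose members can be tiled.
\end{theorem}

\begin{proof}
The first claim is the case in which $R'$ is empty. Apply
Proposition~\ref{prop:tilings} to $R'$ and then, on each piece, to $R$. On a piece
where the proposition returns $M(R)=0$, the identity fails, and we put one point of
the piece into $\mathcal T$. On any other piece, the identity is equivalent to
\[
 4^{c}\,\tau^2-4^{c'}F^2\,\tau'^{\,2}=0 .
\]
Here $\tau'$ never vanishes, so $\tau$ is nonzero wherever this equation holds.
Theorem~\ref{thm:main} applies.
\end{proof}

Hexagons with a central or off-center triangular hole, as in \cite{CEKZ,Ro}, are
polygonal families. So are hexagons with any fixed number of dents, intrusions and
polygonal holes whose positions and sizes are affine in the parameters.

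\section{An Undecidable Family}\label{sec:undec}

One might hope to replace ``semiclassical'' by ``holonomic'' in
Theorem~\ref{thm:main}. This is impossible, even for the simplest product formula.

\begin{theorem}\label{thm:undec}
There are an integer $Q\ge1$ and finitely many quadruples
$(a_l,b_l,c_l,d_l)\in\N^4$, with $b_l,d_l\ge1$, that have the following property.
For $\mu\in\N$, let $A_\mu$ be the matrix with generating function
\[
 \frac1{1-xy}-\sum_l\frac{x^{a_l}y^{c_l}}{1-x^{b_l}y^{d_l}}-\frac{y^\mu}{1-x^Q}.
\]
No algorithm decides, given $\mu$, whether all leading principal minors of $A_\mu$
are equal to~$1$.
\end{theorem}

\begin{proof}
Take a machine with two counters whose halting problem, as a function of the
initial counter values, is undecidable~\cite{Mi}. Let its states be $0,\dots,Q-1$,
where $0$ is the halting state and $1$ is the initial state. In each other state
the machine either increments a counter, or tests a counter and decrements it if it
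is positive. It then moves to a state determined by the outcome.

We define a directed graph on $\N$. The vertex $QN+q$, with $N\ge1$ and $0\le q<Q$,
represents the state $q$, and the counters are the exponents of $2$ and $3$ in $N$.
If $q\ne0$, draw an arc to $Q\lambda N+q'$, where $q'$ is the next state and
\[
 \lambda\in\{10,\ 15,\ \tfrac52,\ \tfrac53,\ 5\}
\]
performs the counter operation and an extra multiplication by $5$. Both $q'$ and
$\lambda$ depend only on $q$ and on $N$ modulo $6$. These arcs therefore form
finitely many progressions $a_l+b_li\to c_l+d_li$, $i\in\N$. In addition, draw an
arc from every multiple of $Q$ to $\mu$. Then $A_\mu$ is the identity minus the
adjacency matrix.

Every vertex has at most one outgoing arc, and arcs of the first kind increase the
exponent of $5$ in $N$. So there is at most one cycle, and it passes through $\mu$.
For $\mu=Q\,2^{i}3^{j}+1$, the cycle exists exactly when the machine halts on the
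input $(i,j)$. A leading principal minor equals $0$ if its index set contains the
cycle, and it equals $1$ otherwise.
\end{proof}

Each summand in Theorem~\ref{thm:undec} is semiclassical on its own. The last one
is separated, and for the others we can take $J=x^{b}$, $I=y^{-d}$, $w=x^{-a}$ and
$\tilde w=y^{d-c}$. What Definition~\ref{def:sc} demands of a sum is that the same
data serve all summands. In Andrews' matrix, the binomial coefficient and the
Kronecker delta meet this demand because of the rotation $z\mapsto1/(1-z)$ of order
three.

A false evaluation can always be refuted by computing determinants. It follows that
every sound algorithmic proof method, including every implementation of the
holonomic ansatz, fails on some true evaluation $\det=1$ in this family.

\section{Some Final Thoughts}

For semiclassical determinants and for tilings of polygons, checking enough cases
is a proof, and an algorithm tells us which cases are enough.
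Theorem~\ref{thm:undec} shows that this cannot extend to all holonomic matrices.

The result has limits. We have not implemented the algorithm, and we give no bound
on the number $L$ in~\eqref{eq:ideal}. The number of unknowns in
Proposition~\ref{prop:key} is far from minimal, so we do not claim that the
procedure is practical in its present form. The nonvanishing assumption in
Theorem~\ref{thm:main} excludes evaluations whose value is zero.
Theorem~\ref{thm:tilings} does not cover zigzag or free boundaries, or an unbounded
number of holes.

Three questions seem natural. First, is there a $q$-analog, with $q$-shifts in
place of the derivatives in~\eqref{eq:sc}? Second, what happens if only the first
series in~\eqref{eq:sc} is separated? This case includes the Hankel determinants of
arbitrary holonomic sequences, and neither of our arguments applies to it. Third,
our algorithm decides a \emph{given} formula. Can one also decide whether a
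semiclassical family has any product formula at all?

\end{document}
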